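\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\newcommand{\dft}[1]{\textbf{\textit{#1}}}
\newcommand{\e}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\pmo}{\{\pm1\}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tvd}{dist_{TV}}
\DeclareMathOperator{\bicol}{BiCol}
\DeclareMathOperator{\Bin}{Bin}

\title{Exponential Lower Bounds for Testing Fourier Degree\\ via Communication Complexity}
\author{Claude}
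\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden and Rosenbaum~\cite{ER}, building on Blais, Brody, and Matulef~\cite{BBM}, proved query lower bounds for graph parameters by embedding a two-party problem in the object being queried. We prove query lower bounds for a problem about Boolean functions: testing whether $f:\pmo^n\to\pmo$ has Fourier degree at most $d$. Testers making $2^{O(d)}$ queries have been known since 2007, while the known lower bounds were only nearly linear in $d$.

We show that the query complexity is $2^{\Theta(d)}$, for both randomized and quantum testers, by embedding the bipartite collision problem. Further analysis of the construction gives lower bounds of $\Omega(2^{2d/3})$ for adaptive two-sided randomized testers and $\Omega(2^{d/3})$ for quantum testers, at distance $1/8$. The randomized complexity remains exponential even if $n=O(d)$ and the tester need only reject functions at distance nearly $1/2$ from degree $(2-\delta)d$.
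\end{abstract}

\section{Introduction}

Communication complexity is a standard source of lower bounds in property testing. Blais, Brody, and Matulef~\cite{BBM} observed that two players can run a tester on a function defined jointly by their inputs, paying a few bits for each query. Eden and Rosenbaum~\cite{ER} recast this argument in terms of \emph{embeddings}. In their formulation the object may be represented in any way, and any type of query is permitted, as long as the players can answer it cheaply. What remains is to choose a hard problem and an object that encodes its answer.

We prove lower bounds for testing Fourier degree, that is, the degree of the real multilinear polynomial representing a Boolean function. A tester must accept functions of degree at most $d$, and reject functions that differ from every \emph{Boolean} function of degree at most $d$ on at least an $\e$ fraction of inputs. Diakonikolas et al.~\cite{DLMORSW} showed that the number of queries can be made independent of $n$. For constant $\e$, the best tester makes $\widetilde O(2^{2d})$ queries~\cite{CGM,Bsh}. The lower bounds have been exponentially smaller, leaving open whether $\mathrm{poly}(d)$ queries suffice.

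We show that they do not. Take $d$ address variables $a$, many data variables $z_1,z_2,\ldots$, and a table $T$ that assigns a data variable to each address. Consider the function
\[
f_T(a,z)=z_{T(a)},
\]
which has degree at most $d+1$. Our argument rests on three facts.
\begin{enumerate}
\item If each data variable is assigned to equally many even and odd addresses, then all monomials of degree $d+1$ cancel.
\item If $\Omega(2^d)$ data variables are each assigned to an odd number of addresses, then $f_T$ is far from every Boolean function of degree at most $d$.
\item A query to $f_T$ depends on one entry of $T$.
\end{enumerate}
The addresses that cancel one another may lie anywhere in the cube. A tester therefore has to solve a collision problem on a table with $2^d$ entries.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is that testing Fourier degree with $\e=1/8$ takes $2^{\Omega(d)}$ queries. With the known testers, this determines the complexity to be $2^{\Theta(d)}$ for every constant $\e\le1/8$. The proof embeds the bipartite collision problem of G\"o\"os and Jain~\cite{GJ}. It covers adaptive two-sided testers, both randomized and quantum.

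The functions $f_T$ do not depend on how access to $T$ is charged. When the tester has only membership queries, we can count table entries instead of communicated bits. This gives the following stronger bounds:
\begin{enumerate}
\item $\Omega(\min\{2^d,(2^d/\e)^{2/3}\})$ queries for randomized testers, for every $\e\le1/8$ (Section~\ref{sec:sharp});
\item $\Omega(2^{d/3})$ queries for quantum testers, and more than $2^{d-1}$ queries for one-sided randomized testers (Section~\ref{sec:main});
\item $2^{\Omega(\delta^2d)}$ randomized queries to distinguish degree at most $d$ from distance $1/2-o(1)$ to degree $(2-\delta)d$, even with $n=O_\delta(d)$ variables (Section~\ref{sec:gap}).
\end{enumerate}
We do not determine the constant in the exponent. For randomized testers it now lies between $2/3$ and $2$.

\subsection{Related Work}

Diakonikolas et al.~\cite{DLMORSW} gave the first tester for Fourier degree, as part of their study of concise representations. Chakraborty, Garc\'ia-Soriano, and Matsliah~\cite{CGM} reduced the number of queries to $\widetilde O(2^{2d}/\e^2)$, and Bshouty~\cite{Bsh} to $\widetilde O(2^d/\e+2^{2d})$. Blanc, Lange, and Tan~\cite{BLT} showed that $\mathrm{poly}(d,1/\e)\log n$ queries suffice if the tester need only reject functions far from degree $\mathrm{poly}(d/\e)$. Theorem~\ref{thm:gap} shows that some relaxation of this kind is necessary, and that a factor below $2$ is not enough.

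Lower bounds of $\Omega(d)$ were proved in~\cite{CGM} and, via communication complexity, in~\cite{BBM}. They come from the difficulty of measuring the length of a parity. Sa\u{g}lam's bound for the Hamming distance problem~\cite{Sag} raises bounds of this kind to order $d\log d$. We know of no larger earlier bound for constant $\e$.

Our reduction in Theorem~\ref{thm:main} is stated in the framework of~\cite{ER}; see also Goldreich~\cite{Gol}. Several other ingredients are borrowed. The address function is the example with which Nisan and Szegedy~\cite{NS} showed that degree $d$ permits exponentially many relevant variables. Cancellation of top monomials appears in the improved example of Chiarelli, Hatami, and Saks~\cite{CHS}. The granularity of Fourier coefficients is standard~\cite{OD}, and Gopalan et al.~\cite{GOSSW} used it in testing Fourier sparsity. Section~\ref{sec:sharp} adapts the heavy/light instances for closeness of distributions~\cite{BFRSW,Val,CDVV}. Section~\ref{sec:gap} uses the birthday argument for a hidden linear map, as in~\cite{Sim,GOSSW}.

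\section{Preliminaries}

\subsection{Fourier Degree and Query Models}

For $S\subseteq[n]$, let $\chi_S(x)=\prod_{i\in S}x_i$. Every $f:\pmo^n\to\mathbf{R}$ has a unique expansion $f=\sum_S\widehat f(S)\chi_S$. The \dft{degree} of $f$ is the largest $|S|$ with $\widehat f(S)\ne0$. A function is \dft{Boolean} if its values are $\pm1$. For Boolean $f$ and $g$, let $\dist(f,g)$ be the fraction of inputs on which they differ. Parseval's identity gives
\begin{equation}\label{eq:parseval}
4\dist(f,g)=\sum_S\bigl(\widehat f(S)-\widehat g(S)\bigr)^2,
\qquad
1-2\dist(f,g)=\sum_S\widehat f(S)\,\widehat g(S).
\end{equation}
We say that $f$ is \dft{$\e$-far from degree $d$} if $\dist(f,g)\ge\e$ for every Boolean $g$ of degree at most $d$.

\begin{dfn}
An \dft{$\e$-tester for degree $d$} is an algorithm with query access to a Boolean function $f$. It accepts with probability at least $2/3$ if $f$ has degree at most $d$. It rejects with probability at least $2/3$ if $f$ is $\e$-far from degree $d$. It is \dft{one-sided} if it always accepts in the first case.
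\end{dfn}

Unless stated otherwise, testers are randomized and adaptive, and make \dft{membership queries} $x\mapsto f(x)$. A quantum tester may make these queries in superposition. We count queries in the worst case. Throughout, $d$ is sufficiently large. In Sections~\ref{sec:main} and~\ref{sec:sharp}, $n$ is any integer with $n\ge d+2^d$.

We include the short proof of the following standard fact.

\begin{lem}[cf.~\cite{OD}]\label{lem:gran}
If $g$ is Boolean and has degree at most $D$, where $D\ge1$, then every $\widehat g(S)$ is an integer multiple of $2^{1-D}$.
\end{lem}
\begin{proof}
Write $(1-g)/2$ as a multilinear polynomial in the $0/1$ variables $t_i=(1-x_i)/2$. It has degree at most $D$. Its values are integers, so by M\"obius inversion its coefficients are integers. Substituting for the $t_i$ produces coefficients that are multiples of $2^{-D}$. Multiplying by $-2$ and adding $1$ proves the claim.
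\end{proof}

\subsection{Communication Complexity Background}

In a two-party promise problem $\Pi$, Alice holds $x$, Bob holds $y$, and they must compute a bit $\Pi(x,y)$ for all pairs satisfying the promise. Let $R(\Pi)$ be the least worst-case number of bits exchanged by a public-coin protocol with error at most $1/3$. Quantum communication complexity is defined in the same way, counting qubits.

A list $u\in[K]^K$ is \dft{one-to-one} if every element of $[K]$ occurs in it exactly once. It is \dft{two-to-one} if every element occurs either twice or not at all.

\begin{dfn}
Let $K=4^k$, and identify $[K]$ with $\{0,1\}^{2k}$. In the \dft{bipartite collision problem} $\bicol_K$, Alice holds $x_1,\ldots,x_K\in\{0,1\}^k$ and Bob holds $y_1,\ldots,y_K\in\{0,1\}^k$. The list $u$ of concatenations $u_i=x_iy_i$ is promised to be one-to-one or two-to-one. The answer is $1$ in the first case and $0$ in the second.
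\end{dfn}

\begin{thm}[\cite{GJ}]\label{thm:bicol}
The randomized and the quantum communication complexity of $\bicol_K$ are both $\Omega(K^{1/12})$.
\end{thm}

One corollary uses the small-range form of the Aaronson--Shi lower bound~\cite{AS}.

\begin{thm}[\cite{Amb,Kut}]\label{thm:col}
A bounded-error quantum algorithm that distinguishes one-to-one from two-to-one lists $u\in[K]^K$ makes $\Omega(K^{1/3})$ queries to the entries of $u$.
\end{thm}

\section{General Lower Bounds}

We first specialize the framework of~\cite{ER} to our setting. We then describe the functions used in all of our constructions.

\begin{dfn}
A \dft{$(d,\e)$-embedding} of $\Pi$ assigns a Boolean function $\calE(x,y)$ to each pair satisfying the promise. The function must have degree at most $d$ when $\Pi(x,y)=1$, and be $\e$-far from degree $d$ when $\Pi(x,y)=0$. A query has \dft{cost} at most $B$ if both players can learn its answer on $\calE(x,y)$ by exchanging at most $B$ bits.
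\end{dfn}

\begin{thm}[cf.~\cite{ER,BBM}]\label{thm:embed}
Suppose $\Pi$ has a $(d,\e)$-embedding under which every allowed query has cost at most $B$. Then every $\e$-tester for degree $d$ makes at least $R(\Pi)/B$ queries.
\end{thm}
\begin{proof}
The players run identical copies of the tester on $\calE(x,y)$, using the public coins. They answer each query with at most $B$ bits, and output $1$ if the tester accepts. A tester with $q$ queries thus gives a protocol for $\Pi$ with error at most $1/3$ and at most $qB$ bits.
\end{proof}

\begin{dfn}
A \dft{table} of width $w$ is a map $T$ from \dft{addresses} $a\in\pmo^w$ to subsets of $[m]$, which we call \dft{names}. It defines the Boolean function
\[
f_T(a,z)=\prod_{j\in T(a)}z_j,\qquad a\in\pmo^w,\ z\in\pmo^m.
\]
A \dft{probe} at $a$ reveals $T(a)$. The table is \dft{simple} if every name is a singleton, in which case we write $j$ for $\{j\}$. An address is \dft{even} if $\chi_{[w]}(a)=1$ and \dft{odd} otherwise. The table is \dft{balanced} if each name occurs at equally many even and odd addresses.
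\end{dfn}

One probe suffices to answer a membership query to $f_T$. For $S\subseteq[w]$ and $U\subseteq[m]$, the coefficient of $\chi_S(a)\chi_U(z)$ in $f_T$ is
\begin{equation}\label{eq:coef}
\widehat{f_T}(S,U)=2^{-w}\sum_{a\,:\,T(a)=U}\chi_S(a).
\end{equation}
The next two lemmas hold for every $m$, so unused variables may be added freely.

\begin{lem}\label{lem:table}
Let $T$ be a simple table of width $d$.
\begin{enumerate}
\item If $T$ is balanced, then $f_T$ has degree at most $d$.
\item If $V$ names each occur an odd number of times in $T$, then $f_T$ is $V/2^{d+2}$-far from degree $d$.
\end{enumerate}
\end{lem}
\begin{proof}
By~\eqref{eq:coef}, nonzero coefficients have $|U|=1$. The only possible monomials of degree $d+1$ therefore have $S=[d]$. For such a monomial, the sum in~\eqref{eq:coef} is the number of even addresses with name $U$ minus the number of odd ones. This proves the first claim.

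Now suppose that $U$ occurs an odd number of times. For each of the $2^d$ sets $S$, the sum in~\eqref{eq:coef} has an odd number of terms, each $\pm1$. Hence $\widehat{f_T}(S,U)$ is an odd multiple of $2^{-d}$. If $g$ is Boolean of degree at most $d$, then $\widehat g(S,U)$ is an even multiple of $2^{-d}$ by Lemma~\ref{lem:gran}. So $V2^d$ coefficients of $f_T$ and $g$ differ by at least $2^{-d}$. By~\eqref{eq:parseval}, $4\dist(f_T,g)\ge V2^d\cdot4^{-d}$.
\end{proof}

\begin{lem}\label{lem:injective}
If $T$ is an injective table of width $w$ and $D\ge1$, then $f_T$ is $(1/2-2^{D-w-2})$-far from degree $D$.
\end{lem}
\begin{proof}
By~\eqref{eq:coef}, every coefficient of $f_T$ has absolute value at most $2^{-w}$. Let $g$ be Boolean of degree at most $D$. Lemma~\ref{lem:gran} gives $|\widehat g(S)|\le2^{D-1}\widehat g(S)^2$ for every $S$, so $\sum_S|\widehat g(S)|\le2^{D-1}$. By~\eqref{eq:parseval}, $1-2\dist(f_T,g)\le2^{D-1-w}$.
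\end{proof}

\section{Lower Bounds for Particular Problems}

In the first two subsections, tables are simple and have width $d$. We write $N=2^{d-1}$ and refer to the $N$ even addresses and the $N$ odd addresses as the two \dft{sides}.

\subsection{Testing Fourier Degree}\label{sec:main}

\begin{thm}\label{thm:main}
Every randomized or quantum $\frac18$-tester for degree $d$ makes $\Omega(2^{d/12}/d)$ queries.
\end{thm}
\begin{proof}
Let $K$ be the largest power of $4$ not exceeding $N$, and let $c=N/K\in\{1,2\}$. We apply Theorem~\ref{thm:embed} with $\Pi=\bicol_K$. Identify each side, and also the set of names, with $[c]\times[K]$. Given $x$ and $y$, let $u_i=x_iy_i$ and define
\[
T(a)=
\begin{cases}
(b,u_i)&\text{if $a$ is the even address $(b,i)$,}\\
(b,i)&\text{if $a$ is the odd address $(b,i)$.}
\end{cases}
\]
Set $\calE(x,y)=f_T$.

We check that $\calE$ is a $(d,1/8)$-embedding. Every name occurs exactly once on the odd side. If $u$ is one-to-one, every name also occurs exactly once on the even side. Then $T$ is balanced, and $f_T$ has degree at most $d$ by Lemma~\ref{lem:table}. If $u$ is two-to-one, each of the $N$ names occurs either once or three times in total. The same lemma shows that $f_T$ is $N/2^{d+2}=1/8$-far from degree $d$.

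It remains to simulate the queries.
\begin{description}
\item[membership query] If the queried address is odd, both players already know its name. If it is the even address $(b,i)$, they exchange $x_i$ and $y_i$. The cost is at most $\log_2K<d$.
\item[quantum query] We use the simulation of Buhrman, Cleve, and Wigderson~\cite{BCW}. Alice holds the registers of the tester. She sends Bob the address register and a zeroed register of $\frac12\log_2K$ qubits. On the even address $(b,i)$, Bob adds $y_i$ bitwise modulo $2$ to the second register; on odd addresses he does nothing. He then returns both registers. Alice knows $x$, so she can now apply the query unitary. A second round trip resets the extra register to zero. This uses $O(d)$ qubits.
\end{description}
For randomized testers, the result follows from Theorems~\ref{thm:embed} and~\ref{thm:bicol}. A quantum tester with $q$ queries gives a quantum protocol for $\bicol_K$ with $O(qd)$ qubits, and Theorem~\ref{thm:bicol} applies again.
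\end{proof}

\begin{rem}
The hard functions are decision trees of depth $d+1$, so the theorem holds under that promise. The bound also survives the addition of any queries whose answers have $O(d)$ bits and depend on only one player's input, even if they depend on all of that input.
\end{rem}

For the quantum case, the same embedding gives a better exponent when combined with Theorem~\ref{thm:col}.

\begin{cor}
Every quantum $\frac18$-tester for degree $d$ makes $\Omega(2^{d/3})$ queries.
\end{cor}
\begin{proof}
The table above depends only on $u$. A quantum query to $f_T$ can be simulated with two quantum queries to $u$, one to compute the name and one to erase it.
\end{proof}

Lemma~\ref{lem:table} also gives a bound for one-sided error.

\begin{cor}
Every one-sided $\frac14$-tester for degree $d$ makes more than $2^{d-1}$ queries.
\end{cor}
\begin{proof}
Let $T$ be a simple injective table. By Lemma~\ref{lem:table}, $f_T$ is $1/4$-far from degree $d$, so some run of the tester rejects it. Suppose that this run touches $e$ even and $o$ odd addresses, with $e+o\le N$. Match each touched address to a distinct untouched address on the other side, and copy its name there. Each side has $N-e-o$ addresses left, and we give all of them the name $1$. The new table is balanced and agrees with $T$ on the touched addresses. Hence the same run rejects a function of degree at most $d$, a contradiction.
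\end{proof}

\subsection{Sharpening the Exponent}\label{sec:sharp}

In a balanced table, a probing algorithm may see the same name on both sides. To obtain a stronger bound, we add frequently occurring names whose random collisions mask this evidence.

\begin{thm}\label{thm:sharp}
For $0<\e\le1/8$, every $\e$-tester for degree $d$ makes
$\Omega\bigl(\min\{2^d,\,(2^d/\e)^{2/3}\}\bigr)$ queries.
\end{thm}
\begin{proof}
An $\e$-tester is also a tester for every larger distance. We may therefore assume $\e\ge N^{-1/2}$ and prove a bound of $\Omega((N/\e)^{2/3})$. Let $L$ be the least power of $2$ with $L\ge64(\e^2N)^{1/3}$, and set
\[
\ell=\lceil4\e N\rceil,\qquad H=\frac{N}{2L},\qquad p=\frac1{L+1}.
\]
Then $\ell\le N/2$ and $\ell\le5\e N$. For large $d$, $H$ is a positive integer. Also $pN=\Theta((N/\e)^{2/3})$. We show that $q=\lfloor pN/2\rfloor$ probes do not suffice.

\paragraph{The two distributions}
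Each side receives $N$ \emph{tokens}, and each token carries a name. In the \emph{yes} case there are $H$ \emph{heavy} names, each with $L$ tokens on each side, and $N/2$ \emph{light} names, each with one token on each side. The \emph{no} case is obtained by \emph{splitting} $\ell$ of the light names: the odd-side token of each is given a new name of its own.

In both cases, we relabel the names by a uniformly random injection into $[2N]$. We then place the tokens of each side on its addresses by independent uniformly random bijections. A yes table is balanced. A no table has $2\ell$ names that occur exactly once. By Lemma~\ref{lem:table}, its function is $\e$-far from degree $d$, since $2\ell/2^{d+2}=\ell/(4N)\ge\e$.

\paragraph{Removing adaptivity}
We may assume that no address is probed twice. Each probe then returns a uniformly random token among those of its side not yet returned. The algorithm can therefore be simulated from $q$ tokens of each side, drawn in order without replacement.

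Mark each token independently with probability $p$. By Chebyshev's inequality, both sides have at least $q$ marked tokens, except with probability at most $8/(pN)$. When they do, listing the marked tokens in random order supplies the required samples.

Say that a name in $[2N]$ has \emph{type} $(i,j)$ if it has $i$ marked tokens on the even side and $j$ on the odd side. Unused names have type $(0,0)$. The \emph{profile} $F$ is the vector that counts the names of each type. Because of the random relabeling, the assignment of types to names is uniform given $F$, in both cases. So the simulation can be run from $F$ alone. The acceptance probabilities in the two cases thus differ by at most
\begin{equation}\label{eq:adv}
\tvd(F^{\mathrm{yes}},F^{\mathrm{no}})+\frac{16}{pN},
\end{equation}
where $\tvd$ denotes the total variation distance between the distributions of its arguments.

\paragraph{Comparing the profiles}
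Use the same marks in both cases. Write $F^{\mathrm{yes}}=G+J^{\mathrm{yes}}$ and $F^{\mathrm{no}}=G+J^{\mathrm{no}}$, where $G$ counts the heavy names and the second term counts all others. The vector $G$ is independent of the marks on the light tokens.

Splitting a light name changes the profile only if both of its tokens are marked. In that event, two names of types $(1,1)$ and $(0,0)$ become two names of types $(1,0)$ and $(0,1)$. Let $X$ be the number of split names with both tokens marked, and let $e_{ij}$ be the unit vector of type $(i,j)$. Then $\E X=\ell p^2$, and
\[
J^{\mathrm{yes}}=J^{\mathrm{no}}+X(v+v'),\qquad v=e_{11}-e_{10},\quad v'=e_{00}-e_{01}.
\]
Condition on the marks of the light tokens. Translation invariance and the triangle inequality then give
\begin{equation}\label{eq:shift}
\tvd(F^{\mathrm{yes}},F^{\mathrm{no}})\le\ell p^2\bigl(\tvd(G+v,G)+\tvd(G+v',G)\bigr).
\end{equation}

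The heavy names have independent types, and the two coordinates of each type are independent $\Bin(L,p)$ variables. Since $p=1/(L+1)$, such a variable takes each of the values $0$ and $1$ with probability $(1-p)^L\ge1/e$. Hence the four types in $\{0,1\}^2$ have a common probability $\theta\ge e^{-2}$.

Condition on all coordinates of $G$ other than $G_{11}$ and $G_{10}$. Adding $v$ leaves these coordinates unchanged. The conditioning fixes $k=G_{11}+G_{10}$, and $G_{11}$ is then distributed as $\Bin(k,1/2)$. By unimodality, the distance between this distribution and its shift by one is its largest point probability, which is at most $(k+1)^{-1/2}$. Finally, $k$ is distributed as $\Bin(H,2\theta)$, so $\E[1/(k+1)]\le1/(2\theta(H+1))$. By Jensen's inequality,
\[
\tvd(G+v,G)\le\E\bigl[(k+1)^{-1/2}\bigr]\le(2\theta H)^{-1/2}\le\frac2{\sqrt H}.
\]
The same bound holds for $v'$. Substituting into~\eqref{eq:shift} gives
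\[
\tvd(F^{\mathrm{yes}},F^{\mathrm{no}})
\le\frac{5\e N}{L^2}\cdot4\sqrt{\frac{2L}{N}}
=20\sqrt2\,\sqrt{\frac{\e^2N}{L^3}}
\le\frac{20\sqrt2}{512}<\frac1{16}.
\]
For large $d$, the quantity~\eqref{eq:adv} is therefore less than $1/3$. A tester must achieve a difference of at least $1/3$, so it makes more than $q$ queries.
\end{proof}

\subsection{Approximating the Degree}\label{sec:gap}

The functions used so far have exponentially many variables, and their degrees are $d$ or $d+1$. Neither feature is needed for an exponential lower bound. We now let each name occur on a coset of a random linear code, which cancels nearly half of the degree.

\begin{thm}\label{thm:gap}
Fix $0<\delta\le1$. For all sufficiently large $d$ there is an $n=O_\delta(d)$ with the following property. Any randomized algorithm that distinguishes, with error at most $1/3$, the $n$-variable Boolean functions of degree at most $d$ from those that are $(1/2-2^{-\delta d/2})$-far from degree $(2-\delta)d$ makes $2^{\Omega(\delta^2d)}$ queries.
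\end{thm}
\begin{proof}
Set
\[
\gamma=\delta/8,\qquad w=\lfloor(2-\delta/2)d\rfloor,\qquad k=\lceil\gamma w/2\rceil,\qquad r=\lfloor\gamma^2w/2\rfloor.
\]
Take $k$ groups of data variables, each of size $2^{\lceil2/\gamma\rceil}$. Let $\calU$ be the family of names that contain exactly one variable from each group. Then $|\calU|\ge2^w$, and $n=w+k2^{\lceil2/\gamma\rceil}=O_\delta(d)$. Identify the addresses with $\F_2^w$.

In the \emph{no} case, $T:\F_2^w\to\calU$ is a uniformly random injection. Lemma~\ref{lem:injective}, with $D=\lfloor(2-\delta)d\rfloor$, shows that $f_T$ has the required distance.

In the \emph{yes} case, $T(a)=\pi(Ma)$. Here $M\in\F_2^{r\times w}$ is a uniformly random matrix, and $\pi:\F_2^r\to\calU$ is an independent uniformly random injection. The indicator of each set $T^{-1}(U)$ is a function of $Ma$, so its Fourier expansion is supported on the row space of $M$. By~\eqref{eq:coef}, the degree of $f_T$ is at most $k$ plus the largest Hamming weight in this row space.

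Each combination of the rows with a nonzero coefficient vector is uniform in $\F_2^w$. By Hoeffding's inequality and a union bound, all of them have weight at most $(1+\gamma)w/2$, except with probability at most $2^re^{-\gamma^2w/2}=o(1)$. Thus, with probability $1-o(1)$, the degree of $f_T$ is at most
\[
(1/2+\gamma)w+1\le(1-\delta^2/16)d+1\le d.
\]

Now fix the coins of an algorithm that probes $q\le2^r$ distinct addresses. Consider a possible transcript $\tau$ of the no case, with addresses $a_1,\ldots,a_q$. Its names are distinct, and its probability in the no case is
\[
P=\prod_{i=0}^{q-1}\frac1{|\calU|-i}.
\]
In the yes case, $\tau$ has this same probability $P$ conditioned on any $M$ for which $Ma_1,\ldots,Ma_q$ are distinct. For $i\ne j$ we have $\Pr[Ma_i=Ma_j]=2^{-r}$. So the probability of $\tau$ in the yes case is at least $(1-q^22^{-r})P$.

It follows that the two transcript distributions are within distance $q^22^{-r}$. A correct algorithm needs distance at least $1/3-o(1)$. Therefore $q=\Omega(2^{r/2})=2^{\Omega(\delta^2d)}$.
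\end{proof}

In particular, the randomized query complexity of testing Fourier degree is $2^{\Theta(d)}$ for every constant $0<\e<1/2$.

\section{Discussion}

Our results close the exponential gap for testing Fourier degree. Two quantitative questions remain.

\paragraph{The constant in the exponent}
For constant $\e$, Theorem~\ref{thm:sharp} is the best bound that can be obtained by counting probes to the tables of Lemma~\ref{lem:table}. If $\Omega(N)$ names occur an odd number of times, the distributions of names on the two sides are at constant total variation distance. The closeness tester of Chan et al.~\cite{CDVV} then distinguishes the table from a balanced one with $O(N^{2/3})$ probes. A substantially stronger lower bound would need a different family of functions.

\begin{que}
For small constant $\e$, what is the infimum of the constants $c$ for which degree $d$ can be tested with $O(2^{cd})$ queries? We have shown that it lies in $[2/3,2]$.
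\end{que}

\paragraph{Coarser approximations}
By Theorem~\ref{thm:gap}, allowing a factor below $2$ in the degree leaves the problem exponentially hard. By~\cite{BLT}, allowing a sufficiently large polynomial gap makes it easy. Our construction stops at $2$ because the coefficients of an injective table are spread evenly over all subsets of the $w$ address variables, and a typical subset has size about $w/2$.

\begin{que}
Is there a constant $C$ such that $\mathrm{poly}(d)$ queries distinguish functions of degree at most $d$ from functions that are $\frac18$-far from degree $Cd$?
\end{que}

\end{document}
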